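\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbB}{\mathscr{B}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title[Universal invariant measures]{Universal invariant measures on the Cantor
space:\\ a proof by matching brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of a theorem of Niemiec. It states that
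each minimal homeomorphism \(h\) of the Cantor space preserves a homogeneous
probability measure from which all invariant ones are obtained by
\(\QQQ\)-linear operators; that this measure is unique up to a \(\QQQ\)-linear
isomorphism and is good precisely when \(h\) is uniquely ergodic; and that its
automorphism group is the closure of the full group of \(h\). The results of
Glasner--Weiss and of Giordano--Putnam--Skau quoted in the original argument are
proved along the way, without Kakutani--Rokhlin towers and without uniform
estimates. Their place is taken by an explicit map, which reads the visits of an
orbit to two clopen sets as opening and closing brackets.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

If a minimal homeomorphism of the Cantor space has only one invariant
probability measure, then this measure is good \cite{GW95}, and every good
measure arises in this way \cite{Akin05}. Niemiec \cite{Nie25} found what remains
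of the first statement without unique ergodicity: a single invariant measure
still encodes all the others, and it is homogeneous. The purpose of this note is
to give a short proof of his theorem. (The terminology is recalled at the end of
this section.)

\begin{thmx}[{\cite[Theorem~A]{Nie25}}]\label{thm:main}
Let \(h\) be a minimal homeomorphism of the Cantor space.
\begin{enumerate}[\upshape(A)]
\item Some \(h\)-invariant probability measure \(m\) is homogeneous and
 \emph{universal}. The latter means that for each \(h\)-invariant probability
 measure \(\mu\), exactly one \(\QQQ\)-linear operator
 \(f\colon W(m) \to \RRR\) satisfies \(\mu(U) = f(m(U))\) for all clopen \(U\).
 The assignment \(\mu \mapsto f\) is a bijection onto the set of those
 \(\QQQ\)-linear operators \(W(m) \to \RRR\) which fix \(1\) and are
 non-negative on \(V(m)\).
\item If \(m'\) is another such measure, then exactly one \(\QQQ\)-linear
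 isomorphism \(g\colon W(m) \to W(m')\) satisfies \(m'(U) = g(m(U))\) for all
 clopen \(U\).
\item Goodness of \(m\) is equivalent to unique ergodicity of \(h\).
\item \(\Aut(m) = \overline{[h]}\).
\end{enumerate}
\end{thmx}

In \cite[Section~7]{Nie25} the measure \(m\) is built from an
\(\ell_\infty\)-valued measure, with the help of a compact space of
\(\QQQ\)-linear operators and a Baire category argument in a product of
intervals. The dynamical part is quoted from Glasner and Weiss
\cite[Lemma~2.5 and Proposition~2.6]{GW95} and from Giordano, Putnam and Skau
\cite{GPS99}. At its core is \emph{comparison}: a clopen set that is smaller than
another one for all invariant measures can be moved into it along orbits. The
classical proof of comparison first obtains an estimate for orbit averages that
is uniform in the starting point, then builds a Kakutani--Rokhlin partition with
tall towers, and finally permutes their levels. A version for locally finite
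groups is given by Melleray and Robert \cite[Lemma~3.4]{MR}. Glasner and Liu
\cite{GL26} have recently proved comparison for all countable amenable groups, by
a considerably longer argument.

We use none of these results. The proof consists of the following four steps.
\begin{itemize}
\item Lemma~\ref{lem:brackets} proves comparison by a formula: a point of \(A\)
 moves forward until it has visited \(A\) and \(B\) equally often. This is the
 main simplification, as it needs only one orbit at a time and no towers. The
 rule itself is classical in measurable dynamics and probability; see Meshalkin
 \cite{Mes59}, Liggett \cite{Lig02}, and Holroyd and Peres \cite{HP05}. We have
 not seen it applied to comparison of clopen sets.
\item Theorem~\ref{thm:equal} passes from smaller sets to sets of equal size. The
 back-and-forth idea is that of Glasner and Weiss. We run it along one sequence
 of neighbourhoods fixed in advance, which removes the uniform bounds on measures
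 of small sets (compare \cite[Lemma~3.4(2)]{MR}). The deduction of (D) from this
 theorem is the standard one, as in \cite[Theorem~2.2]{IM17}.
\item Theorem~\ref{thm:generic} shows that a generic invariant measure is
 universal. The use of Baire category comes from \cite{Nie25}. Applying it
 directly to the invariant measures makes the auxiliary spaces unnecessary.
\item The tent map \(v \mapsto |2v-1|\) shows that goodness of \(m\) forces unique
 ergodicity. It replaces the fact, used in \cite{Nie25} and due to Akin
 \cite{Akin05}, that the clopen values of a good measure form a group modulo
 \(1\). (For a related criterion of unique ergodicity see Yuasa \cite{Yua11}.)
\end{itemize}

Section~\ref{sec:match} contains the first two steps. Section~\ref{sec:univ}
contains the other two and concludes the proof of Theorem~\ref{thm:main}.

\subsection*{Notation and terminology}
Throughout, \(X\) is the Cantor space with a fixed compatible metric, and
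\(\bbB\) is the algebra of its clopen subsets. A \emph{partition} is a finite
partition of \(X\) into non-empty clopen sets, and a \emph{measure} is a Borel
probability measure on \(X\). For a measure \(\mu\) we put \(V(\mu) = \mu(\bbB)\),
and \(W(\mu)\) is the \(\QQQ\)-linear span of \(V(\mu)\) in \(\RRR\). The group of
homeomorphisms preserving \(\mu\) is denoted by \(\Aut(\mu)\). We call \(\mu\):
\begin{itemize}
\item \emph{full} if it is positive on all non-empty open sets;
\item \emph{good} if it is full and, whenever \(A, B \in \bbB\) and
 \(\mu(A) < \mu(B)\), some clopen subset of \(B\) has measure \(\mu(A)\);
\item \emph{ultrahomogeneous} if for all partitions \(\{A_1,\ldots,A_N\}\) and
 \(\{B_1,\ldots,B_N\}\) with \(\mu(A_i) = \mu(B_i)\) for each \(i\), some
 \(g \in \Aut(\mu)\) maps each \(A_i\) onto \(B_i\);
\item \emph{homogeneous} if the last condition holds for \(N = 2\).
\end{itemize}

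We fix a minimal homeomorphism \(h\) of \(X\) and denote by \(M\) the set of
\(h\)-invariant measures. The \emph{full group} \([h]\) consists of the
homeomorphisms that send every point into its own \(h\)-orbit, and
\(\overline{[h]}\) is its closure in \(\Homeo(X)\) in the topology of uniform
convergence. Every \(\mu \in M\) is full, because the translates of a non-empty
open set cover \(X\).

Apart from the Baire category theorem, we rely on two textbook facts.
\begin{enumerate}[(F1)]
\item In the weak* topology the measures form a compact metrisable space, on which
 \(\mu \mapsto \mu(U)\) is continuous for each \(U \in \bbB\). The set \(M\) is
 closed and convex. For each \(x \in X\) it contains all cluster points of the
 sequence \(\frac{1}{n+1}\sum_{i=0}^n \delta_{h^i(x)}\) (Krylov--Bogolyubov). In
 particular, \(M \neq \varnothing\).
\item A finitely additive function \(\bbB \to [0,\infty)\) with value \(1\) at
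 \(X\) has a unique extension to a measure.
\end{enumerate}

\section{Matchings along orbits}\label{sec:match}

\begin{definition}
Let \(A, B \in \bbB\). We write \(A \sim B\) if \(\mu(A) = \mu(B)\) for all
\(\mu \in M\), and \(A \prec B\) if \(\mu(A) < \mu(B)\) for all \(\mu \in M\). A
\emph{matching} of \(A\) onto \(B\) is a homeomorphism \(g\colon A \to B\) that
sends every point of \(A\) into its own \(h\)-orbit.
\end{definition}

Such a map \(g\) preserves every \(\mu \in M\). Indeed, since \(h\) has no
periodic points, a Borel set \(E \subset A\) is the disjoint union of the sets
\(E_k = \{x \in E\colon g(x) = h^k(x)\}\), \(k \in \ZZZ\), and \(g(E)\) is the
disjoint union of the sets \(h^k(E_k)\). In particular, \(A \sim B\) whenever a
matching of \(A\) onto \(B\) exists, and \([h] \subset \Aut(\mu)\). This section
is devoted to the converse.

\begin{theorem}[cf.\ {\cite[Proposition~2.6]{GW95}}]\label{thm:equal}
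If \(A \sim B\), then there is a matching of \(A\) onto \(B\).
\end{theorem}

We first prove comparison. Write an opening bracket at each visit of an orbit to
\(A\), and a closing one at each visit to \(B\) (both, in this order, at a visit to
\(A \cap B\)). The map below sends an opening bracket to the one that closes it.

\begin{lemma}[cf.\ {\cite[Lemma~2.5]{GW95}}]\label{lem:brackets}
If \(A \prec B\), then there is a matching of \(A\) onto a clopen subset of \(B\).
\end{lemma}
\begin{proof}
For \(x \in A\) and \(n \geq 0\) put
\[
S_n(x) = \sum_{i=0}^n (\ind_A-\ind_B)(h^i(x)).
\]
These sums cannot all be positive, for then (F1) would give \(\mu \in M\) with
\(\mu(A) \geq \mu(B)\). Let \(\tau(x)\) be the least \(n \geq 0\) with
\(S_n(x) \leq 0\), and define
\[
g(x) = h^{\tau(x)}(x).
\]
Since \(S_0(x) \geq 0\) and consecutive sums are integers differing by at most
\(1\), we have \(S_{\tau(x)}(x) = 0\). Moreover, \(g(x) \in B\): if
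\(\tau(x) = 0\), then \(\ind_B(x) = \ind_A(x) = 1\), and otherwise the last term of
\(S_{\tau(x)}(x)\) is negative.

Suppose that \(g(x) = g(y)\) with \(j = \tau(x)-\tau(y) \geq 0\). Then
\(y = h^j(x)\). If \(j > 0\), we get
\[
S_{j-1}(x) = S_{\tau(x)}(x)-S_{\tau(y)}(y) = 0,
\]
contrary to the choice of \(\tau(x)\). So \(x = y\), and \(g\) is one-to-one.

Finally, each \(S_n\) is locally constant, hence so is \(\tau\). Thus \(A\) splits
into finitely many clopen sets on each of which \(g\) is a power of \(h\), and
\(g\) is a homeomorphism onto a clopen set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Invariant measures are full, so if one of \(A, B\) is empty, both are. Otherwise,
by minimality, we may replace \(B\) by some \(h^k(B)\) and assume that there is a
point \(a \in A \cap B\). Choose clopen sets
\(A \cap B \supset U_1 \supsetneq U_2 \supsetneq \ldots\) with intersection
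\(\{a\}\), and put \(C_0 = A\) and \(U_0 = B\). We define clopen sets \(C_n\) with
\begin{equation}\label{eqn:ind}
C_n \supset U_{n+1} \qquad \text{and} \qquad C_n \sim U_n.
\end{equation}
This holds for \(n = 0\). If it holds for \(n\), then, again by fullness,
\[
C_n \setminus U_{n+1} \ \sim\ U_n \setminus U_{n+1} \ \prec\ U_n \setminus U_{n+2}.
\]
Lemma~\ref{lem:brackets} therefore gives a clopen set \(C_{n+1}\) with
\(U_{n+2} \subset C_{n+1} \subset U_n\) and a matching
\[
g_n\colon C_n \setminus U_{n+1} \to U_n \setminus C_{n+1}.
\]
For \(\mu \in M\) we have
\(\mu(C_n)-\mu(U_{n+1}) = \mu(U_n)-\mu(C_{n+1})\). Hence \(C_{n+1} \sim U_{n+1}\),
and \eqref{eqn:ind} holds for \(n+1\).

We have obtained two bases of neighbourhoods of \(a\):
\begin{align*}
A &= C_0 \supset U_1 \supset C_2 \supset U_3 \supset \ldots,\\
B &= U_0 \supset C_1 \supset U_2 \supset C_3 \supset \ldots
\end{align*}
The maps \(g_0, g_1^{-1}, g_2, g_3^{-1},\ldots\) match the successive differences
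of the first chain onto those of the second. Together with \(a \mapsto a\) they
form a bijection \(g\colon A \to B\) that sends every point into its own orbit. It
is continuous off \(a\) because the differences are open. It is continuous at
\(a\) because it maps each term of the first chain onto the corresponding term of
the second. As \(A\) is compact, \(g\) is a homeomorphism.
\end{proof}

\section{Universal invariant measures}\label{sec:univ}

Let \(L\) be the \(\QQQ\)-linear span of the functions \(\ind_U\), \(U \in \bbB\).
It is a countable set. We write \(\mu(\varphi) = \int \varphi\,d\mu\) for
\(\varphi \in L\), so that a measure \(\mu\) becomes a \(\QQQ\)-linear map of \(L\)
onto \(W(\mu)\).

\begin{theorem}\label{thm:generic}
A measure \(m \in M\) is universal if and only if
\begin{equation}\label{eqn:ker}
m(\varphi) = 0 \implies \mu(\varphi) = 0 \qquad (\varphi \in L,\ \mu \in M).
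\end{equation}
The universal measures form a dense \(G_\delta\) subset of \(M\).
\end{theorem}
\begin{proof}
A linear map \(\mu\colon L \to \RRR\) factors through the linear surjection
\(m\colon L \to W(m)\) exactly when \(\ker m \subset \ker \mu\), and the
factorisation is then unique. This is the first claim.

For \(\varphi \in L\) consider the open set
\(O_\varphi = \{\mu \in M\colon \mu(\varphi) \neq 0\}\). If it contains a measure
\(\nu\), then it is dense, since for \(\mu \in M \setminus O_\varphi\) it contains
\((1-t)\mu+t\nu\) for all \(t \in (0,1)\). Condition \eqref{eqn:ker} says that
\(m\) lies in every non-empty \(O_\varphi\), so Baire's theorem gives the second
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(m\) be any universal measure; one exists by Theorem~\ref{thm:generic}. We
first observe that
\begin{itemize}
\item[\((\star)\)] if \(\{A_1,\ldots,A_N\}\) and \(\{B_1,\ldots,B_N\}\) are
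 partitions with \(m(A_i) = m(B_i)\) for each \(i\), then some \(g \in [h]\) maps
 each \(A_i\) onto \(B_i\).
\end{itemize}
Indeed, \(A_i \sim B_i\) by universality. Theorem~\ref{thm:equal} gives a matching
of \(A_i\) onto \(B_i\), and we take for \(g\) the union of these \(N\) matchings.

\smallskip
(A) Since \([h] \subset \Aut(m)\), property \((\star)\) shows that \(m\) is
ultrahomogeneous, hence homogeneous. The operator attached to \(\mu \in M\) fixes
\(1 = m(X)\) and is non-negative on \(V(m)\). Conversely, if a \(\QQQ\)-linear
operator \(f\) has these two properties, then by (F2) the function
\(U \mapsto f(m(U))\) on \(\bbB\) extends to exactly one measure. This measure is
\(h\)-invariant, because the function is and the extension is unique.

\smallskip
(B) By \eqref{eqn:ker}, the linear surjections \(m\colon L \to W(m)\) and
\(m'\colon L \to W(m')\) have the same kernel. So
\(m(\varphi) \mapsto m'(\varphi)\) is a well defined isomorphism. It is the only
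one with the required property, as \(V(m)\) spans \(W(m)\).

\smallskip
(C) Assume that \(M = \{m\}\). Then \(m(A) < m(B)\) means \(A \prec B\), and
Lemma~\ref{lem:brackets} gives a clopen subset of \(B\) of measure \(m(A)\). Being
also full, \(m\) is good.

Conversely, assume that \(m\) is good. Then
\begin{equation}\label{eqn:tent}
v \in V(m) \implies |2v-1| \in V(m).
\end{equation}
This is clear for \(v = \frac12\). For \(v = m(U) \neq \frac12\), remove from the
larger of the sets \(U\) and \(X \setminus U\) a clopen set having the measure of
the smaller one; what is left has measure \(|2v-1|\). Now take \(\mu \in M\) with
its operator \(f\), and put \(D(v) = f(v)-v\) for \(v \in W(m)\). The operator
\(D\) is \(\QQQ\)-linear and \(D(1) = 0\), so \(D(|2v-1|) = \pm 2D(v)\). The number
\[
s = \sup_{v \in V(m)} |D(v)| = \sup_{U \in \bbB} |\mu(U)-m(U)|
\]
is at most \(1\), and \eqref{eqn:tent} yields \(2s \leq s\). Hence \(s = 0\) and
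\(\mu = m\).

\smallskip
(D) If homeomorphisms \(g_n\) converge uniformly to a homeomorphism \(g\), then for
each clopen \(U\) we have \(g_n^{-1}(U) = g^{-1}(U)\) for all large \(n\). So
\(\Aut(m)\) is closed, and therefore it contains \(\overline{[h]}\). Conversely,
let \(u \in \Aut(m)\) and \(\varepsilon > 0\). Choose a partition
\(\{B_1,\ldots,B_N\}\) into sets of diameter less than \(\varepsilon\) and apply
\((\star)\) with \(A_i = u^{-1}(B_i)\). For the resulting \(g \in [h]\), the points
\(g(x)\) and \(u(x)\) always lie in the same \(B_i\). Thus \(g\) is uniformly
\(\varepsilon\)-close to \(u\), and \(u \in \overline{[h]}\).
\end{proof}

\begin{remark}
The proof applies to every universal measure \(m\). Since \(h \in \Aut(m)\), this
group acts minimally, so \(m\) is also \emph{supersolid} in the sense of
\cite{Nie25}. Moreover, universality gives \(\Aut(m) \subset \Aut(\mu)\) for each
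\(\mu \in M\). Hence (D) contains the description
\(\overline{[h]} = \bigcap_{\mu \in M} \Aut(\mu)\) that \cite{Nie25} quotes from
\cite{GPS99}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Akin05} E.~Akin, \emph{Good measures on Cantor space}, Trans. Amer. Math.
Soc. \textbf{357} (2005), 2681--2722.

\bibitem{GPS99} T.~Giordano, I.~F.~Putnam and C.~F.~Skau, \emph{Full groups of
Cantor minimal systems}, Israel J. Math. \textbf{111} (1999), 285--320.

\bibitem{GL26} E.~Glasner and C.~Liu, \emph{Comparison and almost finiteness for
actions of amenable groups}, arXiv:2609.23702.

\bibitem{GW95} E.~Glasner and B.~Weiss, \emph{Weak orbit equivalence of Cantor
minimal systems}, Internat. J. Math. \textbf{6} (1995), 559--579.

\bibitem{HP05} A.~E.~Holroyd and Y.~Peres, \emph{Extra heads and invariant
allocations}, Ann. Probab. \textbf{33} (2005), 31--52.

\bibitem{IM17} T.~Ibarluc\'{\i}a and J.~Melleray, \emph{Dynamical simplices and
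minimal homeomorphisms}, arXiv:1511.09280.

\bibitem{Lig02} T.~M.~Liggett, \emph{Tagged particle distributions or how to choose
a head at random}, in: In and Out of Equilibrium, Progr. Probab. \textbf{51},
Birkh\"auser, Boston, 2002, 133--162.

\bibitem{MR} J.~Melleray and S.~Robert, \emph{From invariant measures to orbit
equivalence, via locally finite groups}, arXiv:2109.04701.

\bibitem{Mes59} L.~D.~Meshalkin, \emph{A case of isomorphism of Bernoulli schemes},
Dokl. Akad. Nauk SSSR \textbf{128} (1959), 41--44.

\bibitem{Nie25} P.~Niemiec, \emph{Automorphism groups of measures on the Cantor
space. Part II: Abstract homogeneous measures}, arXiv:2506.20797.

\bibitem{Yua11} H.~Yuasa, \emph{Comparability of clopen sets in a zero-dimensional
dynamical system}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{87} (2011),
123--127.

\end{thebibliography}

\end{document}
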